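\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Toroidal Dehn fillings on large manifolds]{A short proof of the distance bound for toroidal Dehn fillings on large hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goda and Teragaito proved that a hyperbolic $3$-manifold with two toroidal Dehn fillings at distance $5$ is bounded by at most two tori. We give a short, self-contained proof of this theorem, and of Teragaito's stronger theorem that toroidal fillings on a large hyperbolic manifold have distance at most $4$. We use relative cohomology to orient the arcs in which two punctured tori meet. The orientation divides the boundary torus into two annuli, and the bound comes from their widths. No intersection graphs have to be enumerated.
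\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M$ be a compact, connected, orientable $3$-manifold, and let $T_0$ be a torus in $\partial M$. We assume that $M$ is \textit{hyperbolic}: after its boundary tori are deleted, it carries a complete hyperbolic metric of finite volume with totally geodesic boundary. Given a slope $\gamma$ on $T_0$, write $M(\gamma)$ for the result of attaching a solid torus to $T_0$ with meridian $\gamma$. A manifold is \textit{toroidal} if it contains an incompressible torus that is not boundary-parallel. The \textit{distance} $\Delta(\alpha,\beta)$ is the geometric intersection number of the slopes $\alpha$ and $\beta$.

Gordon \cite{Go1} proved that two toroidal fillings have distance at most $8$, and he found all the examples with distance at least $6$. None of them is \textit{large}, which means that $H_2(M,\partial M-T_0)\ne0$ (see Wu \cite{W}). He then asked whether distance $5$ occurs for a large manifold \cite[Question 4.2]{Go2}. Boyer, Gordon and Zhang \cite[Theorem 3.1, Remark 3.15]{BGZ} excluded it when $\partial M$ is a torus and $\beta_1(M)\ge3$, and when $\partial M$ consists of four or more tori. Goda and Teragaito \cite[Theorem 1.1]{GT} proved the following.

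\begin{theorem}\label{thm:main}
Let $\alpha$ and $\beta$ be slopes on a boundary torus $T_0$ of a hyperbolic $3$-manifold $M$. If $M(\alpha)$ and $M(\beta)$ are toroidal and $\Delta(\alpha,\beta)=5$, then $\partial M$ is a union of at most two tori.
\end{theorem}

Lee \cite{L} showed that the Whitehead sister link exterior is the only such manifold with more than one boundary component. Building on \cite{GT,L}, Teragaito \cite{T} answered Gordon's question in the negative. Gordon and Wu \cite{GW} classified all the examples at distances $4$ and $5$. These proofs rest on long case analyses of intersection graphs. Valdez-S\'anchez \cite{V} shortened part of Gordon's analysis, but his result concerns distance at least $6$.

The aim of this paper is to prove Theorem \ref{thm:main} without such an analysis. If $\partial M$ is not a union of at most two tori, then $M$ is large (Lemma \ref{lem:genus}). It therefore suffices to prove the next statement.

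\begin{theorem}\label{thm:large}
Let $M$ be a large hyperbolic $3$-manifold, and let $\alpha$ and $\beta$ be slopes on $T_0$. If each of $M(\alpha)$ and $M(\beta)$ is toroidal or reducible, then $\Delta(\alpha,\beta)\le4$.
\end{theorem}

The Whitehead link exterior, with the slopes $0$ and $4$, shows that the bound is attained \cite{Go2}. For toroidal fillings the statement is \cite[Corollary 1.2]{T}, and better bounds are known if one filling is reducible \cite{W}; only the proof is new. We allow reducible fillings so that we need not quote any earlier distance estimate. The Klein bottle theorem \cite[Theorem 1.3]{GT} follows as well.

\begin{corollary}\label{cor:klein}
Let $M$ be hyperbolic. If $M(\alpha)$ contains a Klein bottle, $M(\beta)$ is toroidal and $\Delta(\alpha,\beta)\ge5$, then $\partial M$ is a union of at most two tori.
\end{corollary}

Several of the ideas have earlier sources. The induction in Proposition \ref{prop:orient} is a finite form of the Burns--Hale argument \cite{BH}, in the relative version of Antol\'in, Dicks and \v{S}uni\'c \cite{ADS}. Duncan and Howie \cite{DH} used orderings to estimate the Euler characteristic of a surface. Lemma \ref{lem:index} is the index count of Glass \cite{Gl}, familiar from Gordon and Luecke \cite{GL}. Lemma \ref{lem:cocycle} is modelled on the final stage of Gabai's hierarchy \cite{Ga}, and the slope $\delta$ of Proposition \ref{prop:annuli} is the analogue of the slope that Wu extracts from that hierarchy \cite[proof of Theorem 3.3]{W}. The last step was suggested by the fibered case, where the fillings differ by Dehn twists \cite{F,BGZ}. No result of these papers is assumed.

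Section \ref{sec:pre} sets up the intersection graphs. In Section \ref{sec:orient} we orient their edges and single out certain \textit{short} edges. Section \ref{sec:annuli} shows that the tails and the heads of the edges occupy two complementary annuli in $T_0$. In Section \ref{sec:proof} we superimpose lifts of these annuli at the two ends of a short edge, and complete the proofs.

\section{Preliminaries}\label{sec:pre}

Cohomology is taken with rational coefficients. By Lefschetz duality, $M$ is large if and only if $H^1(M,T_0)\ne0$.

\begin{lemma}\label{lem:genus}
Let $N$ be a compact, connected, orientable $3$-manifold with a boundary torus $T_0$. If $H^1(N,T_0)=0$, then $\partial N-T_0$ consists of spheres and at most one torus.
\end{lemma}

\begin{proof}
The group $H^1(N)$ injects into $H^1(T_0)$, so $\beta_1(N)\le2$. By duality, the total genus of $\partial N$ is at most $\beta_1(N)$.
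\end{proof}

We need only the following consequences of hyperbolicity. The manifold $M$ is irreducible, boundary-irreducible and atoroidal, and has no boundary spheres. Moreover, call the components of the preimage of $T_0$ in the universal cover $\widetilde M$ \textit{planes}. They are horospheres with distinct centers, so
\begin{equation}\label{eq:planes}
\text{no non-trivial deck transformation preserves two distinct planes.}
\end{equation}

From now on, suppose that Theorem \ref{thm:large} fails for $M$, $\alpha$ and $\beta$, so that $\Delta=\Delta(\alpha,\beta)\ge5$. Let $\widehat S\subset M(\alpha)$ be an essential sphere if there is one, and an essential torus otherwise. Choose it to meet the attached solid torus in the least possible number $s$ of meridian disks. Then $s>0$, because $M$ is irreducible and atoroidal. As usual, minimality makes $S=\widehat S\cap M$ incompressible and boundary-incompressible. Define $\widehat T\subset M(\beta)$, $t$ and $T$ in the same way.

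Put $S$ and $T$ in the standard position: they are transverse, their boundaries meet minimally, no circle of $S\cap T$ bounds a disk in either surface, and no arc of $S\cap T$ is boundary-parallel in either surface. The arcs of $S\cap T$ are called \textit{edges}. They form the intersection graphs $G_S$ on $\widehat S$ and $G_T$ on $\widehat T$. Note that
\begin{equation}\label{eq:essential}
\text{no edge is homotopic into $T_0$ relative to its endpoints.}
\end{equation}
Indeed, in the double of $M$ along $T_0$ the double of $S$ is incompressible, hence $\pi_1$-injective, and the double of an edge is an essential loop on it.

The \textit{faces} of $G_S$ are the pieces obtained by cutting $S$ along the edges; circles of $S\cap T$ are ignored. The faces of $G_T$ are defined likewise. The interior of a disk face misses the other surface. The boundary of a face is made up of edges alternating with arcs in $T_0$, called \textit{corners}.

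The curves $\partial S\cup\partial T$ form a grid on $T_0$, dividing it into squares whose sides are the corners. There are $\Delta st$ \textit{grid points}, and each is an endpoint of exactly one edge. Give $T_0$ a flat structure in which $\partial S$ and $\partial T$ are families of equally spaced geodesics. Each plane then has affine coordinates $(x,y)$ in which the lifts of $\partial S$ are the lines $y\in\mathbb Z$ and the lifts of $\partial T$ are the lines $x\in\mathbb Z$. These \textit{grid coordinates} are unique up to integer translations and changes of sign. The stabilizer of a plane acts on it by translations.

\section{Orienting the edges}\label{sec:orient}

For a set $E$ of edges, an \textit{$E$-face} is a disk face of $G_S$ or $G_T$ all of whose edges lie in $E$. Let $X_E\subset M$ be the union of $T_0$, the edges in $E$ and the $E$-faces. The next lemma is our only use of largeness.

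\begin{lemma}\label{lem:cocycle}
If $E\ne\emptyset$, then $H^1(X_E,T_0)\ne0$.
\end{lemma}

\begin{proof}
Let $N$ be a regular neighborhood of $X_E$, and suppose that $H^1(N,T_0)=0$. By Lemma \ref{lem:genus}, each component $F$ of $\partial N-T_0$ is a sphere or a torus. It is not parallel to $T_0$, since otherwise the product region would contain $N$, contrary to \eqref{eq:essential}.

If $F$ is a sphere, it bounds a ball. If $F$ is an incompressible torus, it cuts off a collar of a boundary torus other than $T_0$. If $F$ is a compressible torus, then it bounds a solid torus, or it lies in a ball and bounds a homology solid torus there. In each case $F$ cuts off a submanifold $W$ that misses $T_0$ and satisfies $H^1(W,F)=0$.

The manifold $M$ is obtained from $N$ by attaching these submanifolds, so $H^1(M,N)=0$ by excision. The exact sequence
\[
H^1(M,N)\to H^1(M,T_0)\to H^1(N,T_0)
\]
now gives $H^1(M,T_0)=0$, although $M$ is large.
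\end{proof}

Once the edges are oriented, each grid point is a \textit{tail} or a \textit{head}. A corner is a \textit{source} if both its ends are tails, a \textit{sink} if both are heads, and a \textit{switch} otherwise. As one travels around the boundary of a face, the direction of the edges reverses exactly at the sources and sinks. Hence sources and sinks alternate.

\begin{proposition}\label{prop:orient}
We can orient the edges, and declare a non-empty set of them to be \textup{short}, so that every disk face $f$ of $G_S$ or $G_T$ satisfies the following\textup{:}
\begin{itemize}
\item[(1)] $\partial f$ is not a directed cycle.
\item[(2)] If $\partial f$ consists of a short edge $e$ and a directed path $e_1\cdots e_k$, $k\ge1$, from the tail of $e$ to its head, then $k=1$ and $e_1$ is short.
\end{itemize}
\end{proposition}

\begin{proof}
We show by induction on $|E|$ that any non-empty set $E$ of edges has an orientation and a non-empty short subset for which (1) and (2) hold in all $E$-faces.

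The complex $X_E$ is built from $T_0$ by attaching $1$-cells and $2$-cells. So Lemma \ref{lem:cocycle} gives a non-zero function $\varphi$ on the oriented edges in $E$ which changes sign under reversal and sums to zero around every $E$-face. Let $E_0\subsetneq E$ be its zero set. Orient each edge of $E-E_0$ so that $\varphi$ is positive on it.

Suppose that $E_0=\emptyset$. Call an edge short if $\varphi$ takes its least value there. Then (1) is clear, and (2) follows from $\varphi(e)=\varphi(e_1)+\dots+\varphi(e_k)$.

If $E_0\ne\emptyset$, use the orientation and the short subset of $E_0$ given by induction. Then $\varphi\ge0$ on all of $E$, and $\varphi=0$ on the short edges. If the boundary of an $E$-face is a directed cycle, or has the form described in (2), then $\varphi$ must vanish on all its edges. Such a face is an $E_0$-face, so the inductive hypothesis applies.
\end{proof}

Fix such an orientation and such a set of short edges.

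\section{Two annuli}\label{sec:annuli}

\begin{lemma}\label{lem:index}
There are at most $2s$ switches on $\partial S$. If there are exactly $2s$, then any face of $G_S$ with a source or a sink is a disk with exactly one of each. The same holds for $T$, with $2t$ in place of $2s$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the number of switches on $\partial S$, and let $\nu(f)$ be the number of sources and sinks of a face $f$ of $G_S$. There are $\Delta st/2$ edges, and $\Delta st$ corners on $\partial S$. Thus
\[
\sum_f\chi(f)=\chi(\widehat S)-s+\frac{\Delta st}{2},\qquad \sum_f\nu(f)=\Delta st-\sigma,
\]
and so
\[
2s-\sigma=2\chi(\widehat S)+\sum_f\bigl(\nu(f)-2\chi(f)\bigr).
\]
A disk face has $\nu(f)\ge2$ by Proposition \ref{prop:orient}(1), and any other face has $\chi(f)\le0$. Hence every term on the right is non-negative. If $\sigma=2s$, then all the terms vanish, and $\nu(f)>0$ forces $\chi(f)=1$ and $\nu(f)=2$.
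\end{proof}

Each square of the grid has an even number of switches among its sides. Join their midpoints in pairs by disjoint arcs in the square. These arcs form a closed $1$-manifold $\Gamma\subset T_0$, which crosses each switch once and misses the other corners. Each region of $T_0-\Gamma$ contains only tails or only heads, and the type changes across $\Gamma$.

\begin{proposition}\label{prop:annuli}
$\Gamma$ consists of two essential curves of some slope $\delta$, and each of them meets every component of $\partial S$ and of $\partial T$ exactly once. In particular, equality holds in Lemma \ref{lem:index} for both $S$ and $T$.
\end{proposition}

\begin{proof}
Suppose first that every component $\gamma_i$ of $\Gamma$ bounds a disk in $T_0$. The complement of these disks is a single region, so the disks contain all the tails or all the heads. Let $\gamma_i$ meet $\partial S$ in $2m_i$ points and $\partial T$ in $2n_i$ points. A lift of its disk meets at most $m_i$ horizontal and $n_i$ vertical grid lines, so it contains at most $m_in_i$ grid points. By Lemma \ref{lem:index},
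\[
\frac{\Delta st}{2}\le\sum m_in_i\le\Bigl(\sum m_i\Bigr)\Bigl(\sum n_i\Bigr)\le st,
\]
which is false.

Thus $\Gamma$ has an essential component, of slope $\delta$ say. It has at least two, because the type changes across $\Gamma$. Hence
\[
2s\,\Delta(\alpha,\delta)\le|\Gamma\cap\partial S|\le2s,\qquad
2t\,\Delta(\beta,\delta)\le|\Gamma\cap\partial T|\le2t.
\]
Since $\Delta>1$, these inequalities show that $\delta$ is neither $\alpha$ nor $\beta$. Therefore $\Delta(\alpha,\delta)=\Delta(\beta,\delta)=1$, and all four inequalities are equalities. The two essential components account for all the switches, so $\Gamma$ has no other component.
\end{proof}

Thus $\Gamma$ cuts $T_0$ into an annulus containing the tails and an annulus containing the heads.

\section{Proofs of the theorems}\label{sec:proof}

Lift a short edge to an arc $\tilde e\subset\widetilde M$, running from a plane $H$ to a plane $H'$. By \eqref{eq:essential}, $H\ne H'$.

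Along any lifted edge, a sheet over $S$ crosses a sheet over $T$. At an endpoint, grid coordinates select one side of the $S$-sheet (increasing $y$) and one side of the $T$-sheet (increasing $x$). Choose grid coordinates on $H$ and $H'$ so that the ends of $\tilde e$ are the two origins, and so that the same sides are selected at both ends.

The origin of $H$ lies in a strip covering the annulus of tails. Let $U\subset\mathbb Z^2$ be the set of coordinates of the grid points in this strip. Define $D\subset\mathbb Z^2$ in the same way, using the strip of heads through the origin of $H'$. We regard $U$ and $D$ as subsets of the same $\mathbb Z^2$. Write $U_y=\{x:(x,y)\in U\}$ and $D_y=\{x:(x,y)\in D\}$ for their rows, and put
\[
u=(t,s),\qquad v=(t,-s).
\]

\begin{lemma}\label{lem:strips}
After replacing $y$ by $-y$ on both planes if necessary, the following hold\textup{:}
\begin{itemize}
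\item[(1)] The slope $\delta$ acts on $H$ as translation by $\pm u$, and on $H'$ as translation by $\pm v$. In particular, $U+u=U$ and $D+v=D$.
\item[(2)] The rows are non-empty intervals of integers $U_y=[a_y,b_y]$ and $D_y=[c_y,d_y]$, where $a_y,b_y$ are non-decreasing in $y$, and $c_y,d_y$ are non-increasing.
\item[(3)] Any $s$ consecutive rows of $U$, or of $D$, contain exactly $\Delta st/2$ points.
\end{itemize}
\end{lemma}

\begin{proof}
(1) This is a form of the parity rule of \cite{CGLS}. Since $\delta$ meets $\partial T$ in $t$ points and $\partial S$ in $s$ points, it acts on each plane by $\pm u$ or $\pm v$. We may assume that it acts on $H$ by $\pm u$. The selected sides agree along $\tilde e$, while $\tilde e$ points into $\widetilde M$ at one end and out of it at the other. So the two coordinate systems define opposite orientations of $\partial\widetilde M$. Since $M$ is orientable, a deck transformation taking $H$ to $H'$ has the form $(x,y)\mapsto\pm(x,-y)+\text{constant}$. Hence $\delta$ acts on $H'$ by $\pm v$.

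(2) By Proposition \ref{prop:annuli}, each boundary line of the strip in $H$ crosses each grid line exactly once. Followed in the direction of $u$, it therefore crosses both families of grid lines in increasing order. The two boundary lines cross a horizontal grid line in different switches, so each row is non-empty. This proves the claim for $U$, and $D$ is treated in the same way.

(3) Any $s$ consecutive rows of $U$ form a fundamental domain for translation by $u$, so they project bijectively onto the set of tails. Likewise for $D$ and the heads.
\end{proof}

Call two points of $\mathbb Z^2$ \textit{adjacent} if they differ by $(\pm1,0)$ or $(0,\pm1)$.

\begin{lemma}\label{lem:connected}
$U\cap D$ is connected under adjacency.
\end{lemma}

\begin{proof}
First, $a_{y+1}\le b_y$. Otherwise the $s$ rows $U_{y-s+1},\dots,U_y$ would lie in $[a_{y+1}-t,\,b_y]$, an interval of at most $t$ integers, contrary to Lemma \ref{lem:strips}(3). Symmetrically, $c_y\le d_{y+1}$.

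The interval $U_y\cap D_y$ is non-empty exactly when $a_y\le d_y$ and $c_y\le b_y$. By monotonicity, the integers $y$ with this property form an interval. If $y$ and $y+1$ both have it, then
\[
\max(a_{y+1},c_y)\le\min(b_y,d_{y+1}),
\]
which says that $U_y\cap D_y$ meets $U_{y+1}\cap D_{y+1}$.
\end{proof}

Say that $p\in\mathbb Z^2$ is \textit{matched} if a lift of a short edge runs from the point $p$ of $H$ to the point $p$ of $H'$, and the same sides are selected at its two ends.

\begin{lemma}\label{lem:matched}
Every point of $U\cap D$ is matched.
\end{lemma}

\begin{proof}
The origin is matched. By Lemma \ref{lem:connected}, it suffices to show that if $p,q\in U\cap D$ are adjacent and $p$ is matched, then so is $q$. Assume that $q=p\pm(1,0)$; in the other case, exchange the roles of $S$ and $T$.

Let $\tilde e_p$ be the lifted edge at $p$. The unit segments $pq$ in $H$ and in $H'$ lie in the $S$-sheet through $\tilde e_p$, on the same side of the $T$-sheet. So they are the corners at the two ends of $\tilde e_p$ in a lift of one face $f$ of $G_S$. The first is a source because $p,q\in U$, and the second is a sink because $p,q\in D$.

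By Proposition \ref{prop:annuli} and Lemma \ref{lem:index}, $f$ is a disk with no other source or sink. The rest of $\partial f$ is therefore a directed path. By Proposition \ref{prop:orient}(2), this path is a single short edge.

Thus the lift of $f$ is a rectangle, whose fourth side runs from $q\in H$ to $q\in H'$. At the two ends of that side, increasing $y$ selects the same side of the rectangle, as it does at $p$. Increasing $x$ points out of the rectangle at both ends, or into it at both ends. Hence $q$ is matched.
\end{proof}

So far we have needed only $\Delta\ge3$. The assumption $\Delta\ge5$ enters now.

\begin{lemma}\label{lem:wide}
$U\cap D$ contains two points that differ by $u$ or by $v$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:strips}(3), the average of $|U_y|+|D_y|$ over $0\le y<s$ is $\Delta t$. So $|U_y|+|D_y|>4t$ for some $y$. We may assume that $|U_y|>2t$; otherwise exchange $U$ with $D$ and $u$ with $v$ in what follows.

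The set $I=\{x: x,\,x+2t\in U_y\}$ is a non-empty interval of $|U_y|-2t$ integers, so $|I|+|D_y|>2t$. Two non-empty intervals of integers with more than $2t$ elements in total have a common residue modulo $2t$. Since $u+v=(2t,0)$, there are $z\in\mathbb Z^2$ and $k\in\mathbb Z$ with
\[
z\in U,\qquad z+u+v\in U,\qquad z+k(u+v)\in D.
\]
Put $p=z+ku$. As $U$ is invariant under $u$, the first two relations give $p,\,p+v\in U$. As $D$ is invariant under $v$, the third gives $p,\,p+v\in D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
By Lemmas \ref{lem:matched} and \ref{lem:wide}, there are two matched points that differ by $u$ or by $v$. Suppose that they are $p$ and $p+u$. By Lemma \ref{lem:strips}(1), some deck transformation $g\ne1$ preserves $H$ and translates it by $u$. It takes the lifted edge starting at $p\in H$ to the one starting at $p+u\in H$. Both edges end on $H'$, so $g$ also preserves $H'$. This contradicts \eqref{eq:planes}. If the points differ by $v$, the same argument applies with $H$ and $H'$ exchanged.
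\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:large}, $H^1(M,T_0)=0$. Since $M$ has no boundary spheres, Lemma \ref{lem:genus} shows that $\partial M-T_0$ is empty or a single torus.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:klein}]
If $M(\alpha)$ is reducible or toroidal, argue as for Theorem \ref{thm:main}. Otherwise, let $F$ be the torus bounding a regular neighborhood of the Klein bottle. It is compressible or boundary-parallel in the irreducible manifold $M(\alpha)$, and it does not lie in a ball. So its other side is a solid torus or a collar of a boundary torus. Hence $\partial M(\alpha)$ is empty or a single torus.
\end{proof}

\end{document}
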